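# A short proof of the Frankl–Wang theorem on resilient triple systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl and Wang proved that a 2-resilient 3-graph with matching number two has at most 56 edges. We give a short proof whose only outside ingredient is Hall's theorem for three sets. We also show that the complete 3-graph on eight vertices is the only extremal example.

## 1. Introduction

A *3-graph* is a family of 3-element sets, called *edges*, on a finite vertex set. Its *matching number* is the largest number of pairwise disjoint edges. It is *2-resilient* if deleting at most two vertices, together with the edges containing them, never lowers the matching number. Let $m(3,s)$ be the largest size of a 2-resilient 3-graph with matching number $s$.

Erdős and Lovász [1] proved that $m(3,1)=10$. Frankl and Wang [2] conjectured that $m(3,s)=\binom{3s+2}{3}$ for all $s$. Their main result is the case $s=2$.

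**Theorem** (Frankl and Wang [2, Theorem 1.6]). $m(3,2)=56$.

The complete 3-graph on eight vertices gives the lower bound. To my knowledge, the proof in [2] is the only previous proof of the upper bound. It uses a long weighted case analysis to show that at most 36 edges meet any given pair of vertices. It then sharpens this bound to 28 and 34 in two special configurations. Two further analyses are needed, according to whether the unions of two disjoint edges form a 3-intersecting family.

**What is new.** The proof below needs none of those steps. It starts from an observation in [2, Section 3], used there for the special case of covering number six. Given two disjoint edges, at most 36 edges meet both, and the remaining edges form two intersecting families. We reprove this in Section 3.

The new idea is to choose the two disjoint edges well. If the intersecting families have enough covers of size three, any choice gives
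$$36+10+10=56.$$
Otherwise, resilience produces a minimal cover of size four. The two disjoint edges that supply this cover give
$$32+12+12=56.$$
The bounds 10 and 12 come from one short lemma. The proof occupies Sections 2–4. Section 5, which is not needed for the theorem, proves uniqueness of the extremal 3-graph, a statement not made in [2].

**Notation.** Throughout, $\mathcal H$ is a 2-resilient 3-graph with matching number two. A *matching* means two disjoint edges of $\mathcal H$. A *cover* of a family is a vertex set meeting all its members. Thus the six vertices of any matching cover $\mathcal H$, and every pair of vertices is avoided by some matching.

For $B\in\mathcal H$, let $\mathcal F_B$ be the family of edges disjoint from $B$. It is *intersecting*: any two of its members meet. For a 3-graph $\mathcal F$ and a pair $P$, put
$$N_{\mathcal F}(P)=\{v: P\cup\{v\}\in\mathcal F\}.$$
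We write $N$ for $N_{\mathcal H}$ and $xy$ for $\{x,y\}$.

## 2. Covers avoiding a pair

Say that a 3-graph $\mathcal F$ has **property $(*_k)$** if every pair of vertices is disjoint from some cover of $\mathcal F$ of size at most $k$.

A cover disjoint from $P$ contains $N_{\mathcal F}(P)$ and meets every edge. Hence $(*_k)$ implies
$$|N_{\mathcal F}(P)|\le k,\qquad |N_{\mathcal F}(P)\setminus A|\le k-1 \tag{1}$$
for every pair $P$ and every $A\in\mathcal F$.

**Lemma 1.** *Every family $\mathcal F_B$ has $(*_4)$.*

*Proof.* Take a matching $C,D$ avoiding the given pair. If $C$ or $D$ belongs to $\mathcal F_B$, it covers $\mathcal F_B$. Otherwise both meet $B$, and $(C\cup D)\setminus B$ is a cover of $\mathcal F_B$ of size at most four. ∎

**Lemma 2.** *Let $\mathcal F$ be an intersecting 3-graph.*

*(a) If $\mathcal F$ has $(*_3)$, then $|\mathcal F|\le10$.*

*(b) If $\mathcal F$ has $(*_4)$ and no vertex lies in all its edges, then $|\mathcal F|\le12$.*

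*Proof.* Put $k=3$ in (a) and $k=4$ in (b). We may assume $|\mathcal F|>3k$. Then no vertex lies in all edges in (a) either: a cover of size at most three avoiding $x$, together with (1), shows that $x$ lies in at most nine edges.

At most one vertex is missed by $k$ or fewer edges, since two such vertices $x,y$ would give $|\mathcal F|\le 2k+|N_{\mathcal F}(xy)|\le3k$. So we can choose an edge $A=\{a_1,a_2,a_3\}$ each of whose vertices is missed by more than $k$ edges.

Let $G_i$ be the graph of pairs $e$ disjoint from $A$ with $e\cup\{a_i\}\in\mathcal F$. Let $X_i=N_{\mathcal F}(A\setminus\{a_i\})\setminus A$. Then
$$|\mathcal F|=1+\sum_{i=1}^3\bigl(|G_i|+|X_i|\bigr). \tag{2}$$
By (1), both $|X_i|$ and the maximum degree of $G_i$ are at most $k-1\le3$. Since $\mathcal F$ is intersecting, every vertex of $X_i$ lies on every edge of $G_i$, and every edge of $G_i$ meets every edge of $G_j$ for $i\ne j$.

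We claim that $|G_i|\le3$ for each $i$. Suppose that $|G_1|\ge4$. Then $X_1=\emptyset$, so counting the edges that miss $a_1$ gives
$$|G_2|+|G_3|\ge k+1\ge4. \tag{3}$$
The graph $G_2\cup G_3$ has two adjacent edges $pq,pr$. Indeed, otherwise it has at most two edges, as they all meet a fixed edge of $G_1$. Then (3) forces $G_2=G_3$ to consist of two disjoint edges, which is impossible.

The only pair that meets $pq$ and $pr$ and avoids $p$ is $qr$. Thus $G_1$ consists of $qr$ and three edges at $p$, and $k=4$. But then only $pq$ and $pr$ meet all edges of $G_1$. So $|G_2|+|G_3|\le4=k$, contradicting (3). This proves the claim.

If $|X_i|=2$ then $|G_i|\le1$, and if $|X_i|=3$ then $G_i=\emptyset$. Hence each summand in (2) is at most 3, with one exception: it equals 4 when $G_i$ is a three-edge star and $X_i$ consists of its centre. The exception is impossible for $k=3$, which proves (a).

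In (b), $|\mathcal F|\ge13$ forces the exception for all three $i$. A pair meeting all edges of a three-edge star contains its centre, so the three stars have a common centre $p$. Now $N_{\mathcal F}(a_1p)$ contains $a_2$, $a_3$ and the three leaves of $G_1$, contradicting (1). ∎

## 3. Crossing edges

Fix a matching $C,D$ and put $R=C\cup D$. Call a set *crossing* if it meets both $C$ and $D$, and let $\mathcal X$ be the family of crossing edges. Then
$$|\mathcal H|=|\mathcal X|+|\mathcal F_C|+|\mathcal F_D|. \tag{4}$$

For a crossing pair $P$, put $O(P)=N(P)\setminus R$ and $o(P)=|O(P)|$. The six vertices of a matching avoiding $P$ include all of $N(P)$ and at least two vertices of $R$. Therefore
$$|N(P)|\le6,\qquad o(P)\le4. \tag{5}$$

A *diagonal* is a set of three disjoint crossing pairs. Its *weight* is the sum of their values of $o$, and it is *heavy* if its weight exceeds 6. The nine crossing pairs can be partitioned into three diagonals, one of which may be prescribed.

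**Lemma 3.**

*(a) A heavy diagonal can be ordered $P_1,P_2,P_3$ so that $o(P_1)=4$, $o(P_2)\ge3$ and $o(P_3)=0$. Moreover, no edge $E$ satisfies $E\cap R=\{s\}$ with $s\in P_3$.*

*(b) $|\mathcal X|\le36$.*

Part (b), and the use of Hall's theorem on diagonals, come from [2, Lemma 3.1].

*Proof.* (a) For any diagonal, the sets $O(P_i)$ have no system of distinct representatives, since one would give three disjoint edges. By Hall's theorem [3], one of the sets is empty, or two have a union of size one, or all three have a union of size two. The last two alternatives give weight at most $1+1+4$ and $2+2+2$, respectively. With (5), this proves the first assertion.

If $E$ existed, we could choose $v_2\in O(P_2)\setminus E$ and then $v_1\in O(P_1)\setminus(E\cup\{v_2\})$, because $|E\setminus R|=2$. The edges $E$, $P_1\cup\{v_1\}$ and $P_2\cup\{v_2\}$ would be pairwise disjoint.

(b) A crossing edge contains two crossing pairs if it lies inside $R$, and one otherwise. Hence
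$$2|\mathcal X|=\sum_{P\text{ a crossing pair}}\bigl(|N(P)|+o(P)\bigr). \tag{6}$$
A diagonal that is not heavy contributes at most $18+6=24$. A heavy one contributes at most $10+10+4=24$, since $N(P_3)\subseteq R\setminus P_3$. Thus $2|\mathcal X|\le72$. ∎

## 4. Proof of the theorem

**Case 1: every $\mathcal F_B$ has $(*_3)$.** Take any matching $C,D$. By (4) and Lemmas 2(a) and 3(b),
$$|\mathcal H|\le36+10+10=56.$$

**Case 2: for some edge $B$ and pair $Q$, every cover of $\mathcal F_B$ avoiding $Q$ has at least four vertices.** Choose the matching $C,D$ to avoid $Q$, and use the notation of Section 3.

Both $C$ and $D$ meet $B$, since every member of $\mathcal F_B$ covers $\mathcal F_B$. The set $W=R\setminus B$ covers $\mathcal F_B$ and avoids $Q$. It therefore has exactly four vertices and is a minimal cover. Consequently
$$B=\{b,c,d\},\qquad b\notin R,\quad c\in C,\quad d\in D.$$
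By minimality, for every $s\in W$ there is an edge $E_s\in\mathcal F_B$ with
$$E_s\cap R=\{s\}.$$
These four edges give three estimates.

1. *Both $\mathcal F_C$ and $\mathcal F_D$ have at most 12 edges.* Write $D=\{d,s,t\}$. The edges $D,E_s,E_t$ belong to $\mathcal F_C$ and have no common vertex, so Lemmas 1 and 2(b) apply. The same argument works for $\mathcal F_D$.

2. *At most 14 crossing edges lie inside $R$.* There are 18 crossing triples in $R$, including the four triples $W\setminus\{s\}$ with $s\in W$. None of these four is an edge, because $W\setminus\{s\}$, $E_s$ and $B$ are pairwise disjoint.

3. *At most 18 crossing edges do not lie inside $R$.* Their number is the total weight of three diagonals, so it suffices to show that no diagonal is heavy. In a heavy diagonal, the edges $E_s$ and Lemma 3(a) force $P_3\cap W=\emptyset$, so $P_3=cd$. But $b\in O(cd)$, contradicting $o(P_3)=0$.

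By (4),
$$|\mathcal H|\le(14+18)+12+12=56.\qquad∎$$

## 5. The case of equality

**Proposition.** *If $|\mathcal H|=56$, then $\mathcal H$ consists of all triples of an eight-element set.*

*Proof.* Suppose first that equality holds in Case 2. Then every diagonal has weight 6, and every crossing triple in $R$ containing $c$ or $d$ is an edge.

Let $P\ne cd$ be a crossing pair, and pick $s\in W\setminus P$. The sets $R\setminus(P\cup\{s\})$ and $E_s$ form a matching avoiding $P$, so $O(P)\subseteq E_s\setminus R$. Thus $o(P)\le2$ and $b\notin O(P)$. Every such $P$ lies in a diagonal that does not use $cd$, so in fact $o(P)=2$. A diagonal that uses $cd$ now extends to three disjoint edges, one of them $B$. This is a contradiction.

So we are in Case 1. Then $|\mathcal F_C|=|\mathcal F_D|=10$, and every diagonal contributes exactly 24 to (6).

Suppose a diagonal is heavy, and order it as in Lemma 3(a). A matching avoiding $P_1$ contains the four vertices of $O(P_1)$, so each of its edges meets $R$ in exactly one vertex. By Lemma 3(a), these two vertices form $P_2$. Hence $P_1\cup P_3$ contains no edge. It follows that $|N(P_3)|\le2$, and the diagonal contributes at most 22, a contradiction.

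Thus every diagonal has weight 6, and $|N(P)|=6$ for every crossing pair $P$. The latter gives $o(P)\ge2$, so $o(P)=2$ and $R\setminus P\subseteq N(P)$. By Hall's theorem, the three sets $O(P)$ on a diagonal coincide. Any two crossing pairs are disjoint or are both disjoint from a third, so all nine sets $O(P)$ equal one pair $uv$. Therefore $\mathcal X$ consists of all crossing triples in $S=R\cup\{u,v\}$.

For $a\in C$, each of the sets $S\setminus\{a,u\}$ and $S\setminus\{a,v\}$ is the union of two disjoint crossing edges. So the only possible edge meeting $R$ exactly in $a$ is $\{a,u,v\}$. Thus at most three edges of $\mathcal F_D$ meet $C$ in one vertex. By (1) with $k=3$, at most six meet $C$ in two vertices.

Since $|\mathcal F_D|=10$, all three triples $\{a,u,v\}$ with $a\in C$ are edges. Every edge of $\mathcal F_D$ meets these three, so those with two vertices in $C$ also lie in $S$. The same argument applies to $\mathcal F_C$. Hence $\mathcal H\subseteq\binom S3$, and equality follows from $|\mathcal H|=56$. ∎
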